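\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sN}{\mathscr N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Inst}{\mathrm{Inst}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Gr}{\mathrm{Gr}}
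\newcommand{\III}{I\!I\!I}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[Poincar\'e duality and the nice dimensions]
{Poincar\'e duality for perturbations of map-germs and Mather's nice dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58K25, 58K15, 32S30, 32S60, 14C05}

\begin{abstract}
Let $f$ be a finite stable map, of any corank, between complex manifolds of
dimensions $n<p$. We prove that if $(n,p)$ is a pair of nice dimensions, then the
alternating cohomology of the multiple point spaces of $f$ satisfies Poincar\'e
duality, and the link of the image of every monogerm of $f$ is a rational homology
sphere. For every other pair $n<p$ there is a germ none of whose perturbations has
the local form of these properties. For $n\geq p$ we characterize the nice dimensions
in the same way, by means of the double cover branched along the discriminant.
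We deduce bounds of Kato--Matsumoto type for links and Milnor monodromy in terms of
the instability locus.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a topological characterization of Mather's nice dimensions, the pairs
$(n,p)$ for which stable maps are dense. For $n<p$ it says, roughly, that rational
cohomology cannot distinguish the image of a generic map from a normal crossing if and
only if $(n,p)$ is nice.

Our starting point is the work of Liu, Pe\~nafort Sanchis and Zach \cite{LPZ}. They
bound the degrees of the vanishing cohomology of a perturbation by using certain
sheaves built from multiple points, which Houston \cite{Ho} had shown to be perverse.
We determine the dimensions in which these sheaves are also self-dual.

Coefficients are complex, except in statements about Hodge structures, where they are
rational. A \emph{rational homology sphere} is a space with the rational cohomology of
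a sphere of the same dimension; it need not be a manifold. Our reference for
constructible sheaves is \cite{Di}.

\subsection{Normal crossings and corank one}
Let $f\colon X\to Z$ be a finite map between complex manifolds of dimensions $n<p$,
with image $Y$. Write $D^k(f)\subset X^k$ for the closure of the set of $k$-tuples of
distinct points with a common image. Its expected dimension is
\[
  d_k=kn-(k-1)p.
\]
Goryunov and Mond \cite{GM} compute the cohomology of $Y$ from the sign isotypical
part $H_{\Alt}$ of the cohomology of these spaces, through the \emph{image computing
spectral sequence}
\begin{equation}\label{eqICSS}
  E_1^{k-1,q}=H^q_{\Alt}(D^k(f))\Longrightarrow H^{k-1+q}(Y).
\end{equation}
If $f$ is an immersion with normal crossings, then the $D^k(f)$ are manifolds. The
columns of \eqref{eqICSS} then satisfy Poincar\'e duality, and in the projective case
\eqref{eqICSS} is the weight spectral sequence of $Y$. By a theorem of Marar and Mond
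\cite{MM}, the $D^k(f)$ are still manifolds when $f$ is stable of corank one. The
Hodge theory of disentanglements developed in \cite{GM} rests on this fact.

\begin{ex}\label{exCrossCap}
The link of the image of the cross-cap $(x,y)\mapsto(x,y^2,xy)$ is obtained from $S^3$
by identifying antipodal points of one circle. It is a rational homology sphere, with
$H_1(-;\Z)=\Z/2$. For the unstable germ $(x,y)\mapsto(x,y^2,y^3+x^2y)$ two circles are
glued to each other, and the link has $b_1=b_2=1$.
\end{ex}

\subsection{Higher corank}
In corank at least two, stability no longer makes the multiple point spaces smooth.

\begin{ex}
For the stable germ $(\C^6,0)\to(\C^7,0)$ given by
\[
  (x,y,u)\mapsto(x^2+u_1y,\ y^2+u_2x,\ xy+u_3x+u_4y,\ u),
\]
the space $D^2$ is the cone of $4\times2$ matrices of rank at most one. Its link has
$b_2=1$, so $D^2$ is not even a rational homology manifold.
\end{ex}

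Mond's examples \cite{Mo} show how this affects the topology of stable perturbations.
Houston's perversity theorem holds in every corank and gives the vanishing statements
that smoothness would give, but it does not give duality. We shall see that duality
survives in the alternating part throughout the nice dimensions. It breaks down at
their boundary, at the $7$-tuple points.

\subsection{The method}
We reduce the problem to a question about the moduli space of commutative algebras of
dimension $k$: does the local system defined by the square root of the discriminant
have zero local cohomology along the discriminant? We study it with the logarithmic de
Rham complex twisted by that square root. This complex is self-dual. It is exact at a
graded algebra $Q$ without deformations of positive degree provided that
\begin{equation}\label{eqKey}
  \sum_{j>0} j\dim(\Der Q)_j\ <\ \sum_{j>0} j\dim Q_j .
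\end{equation}
For an algebra with Hilbert function $(1,r,s)$, inequality \eqref{eqKey} reads
$(r-2)(s-1)<2$. Equality holds for $(1,3,3)$ and $(1,4,2)$, and these are the two
families which determine the boundary of the nice dimensions for $n<p$. There the
equality produces an invariant volume form, which obstructs duality.

The use of weights on logarithmic complexes comes from Castro-Jim\'enez,
Narv\'aez-Macarro and Mond \cite{CNM}. Duality for these complexes along a free divisor
in a manifold is due to Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN}, and it is the
source of the symmetry of Bernstein--Sato polynomials in \cite{Na}. We need a version
for singular ambient spaces; a related duality for tautological systems is in
\cite{GS}. Hilbert schemes were applied to multiple points by Gaffney \cite{Ga}. The
relation between multisingularities and degenerations of algebras is studied by Koncki
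and Rim\'anyi \cite{KR2}. Our integrability statements are close to those of Scala
\cite{Sc} for points on a surface.

\section{Main Results}

A map is called \emph{stable} if its multigerm over every point of the target is
stable. A \emph{perturbation} of a germ $f$ is a member $f_\delta$ of a representative
of a one-parameter unfolding $(f_t,t)$, with $\delta\neq0$ sufficiently small.

For a finite map $f\colon X\to Z$, let $\varepsilon^k\colon D^k(f)\to Z$ be the
natural map and put
\[
  \sA^k(f)=\Alt\,\varepsilon^k_*\C_{D^k(f)}.
\]
Let $C^k(f)$ be the space of unordered $k$-tuples of distinct points with a common
image, let $u\colon C^k(f)\to Z$ be the natural map, and let $L$ be the local system on
$C^k(f)$ given by the sign character. Then $\sA^k(f)=u_!L$.

\begin{thm}\label{thmA}
Let $n<p$.
\begin{enumerate}
\item Suppose that $(n,p)$ is nice, and let $f\colon X\to Z$ be a finite stable map
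between complex manifolds of dimensions $n$ and $p$. For every $k$, the natural map
$u_!L\to Ru_*L$ is an isomorphism, and $\sA^k(f)[d_k]$ is a Verdier self-dual
intersection complex. The link of the image of every stable germ
$(\C^n,0)\to(\C^p,0)$ is a rational homology sphere.
\item Suppose that $(n,p)$ is not nice. There is a finite germ
$f\colon(\C^n,0)\to(\C^p,0)$ such that, for every perturbation $f_\delta$, the complex
$\sA^7(f_\delta)[d_7]$ is not self-dual, and the image of $f_\delta$ has a point with a
single preimage whose link is not a rational homology sphere. If $(n-1,p-1)$ is not
nice either, then $f$ can be chosen stable.
\end{enumerate}
\end{thm}

In the nice dimensions every finite germ has stable perturbations. Hence $(n,p)$ is
nice if and only if every finite germ can be perturbed so that the images of all its
monogerms have rational homology spheres as links.

\begin{cor}\label{corHodge}
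Let $f\colon X\to Z$ be as in Theorem \ref{thmA}\,(1), with image $Y$.
\begin{enumerate}
\item There are natural isomorphisms
$H^q_{\Alt}(D^k(f))\cong H^{2d_k-q}_{c,\Alt}(D^k(f))^*$.
\item If $y\in Y$ has $m$ preimages, then the complement of $Y$ in a small ball around
$y$ has the cohomology of a product of $m$ spheres of dimension $2(p-n)-1$.
\item If $X$ and $Z$ are projective, then $H^q_{\Alt}(D^k(f))$ is pure of weight $q$,
and $H^\bullet_{\Alt}(D^k(f))$ satisfies the hard Lefschetz theorem for any ample class
on $Z$. The sequence \eqref{eqICSS} degenerates at $E_2$, and
$E_2^{k-1,q}=\Gr^W_qH^{k-1+q}(Y)$.
\item If $f$ is algebraic and $p=n+1$, then the complexification of
$\Gr^W_{d_k}(\Q_Y[n])$ is $\sA^k(f)[d_k]$, for every $k\geq1$.
\end{enumerate}
\end{cor}

By item (1), the groups $H_{d_k}^{\Alt}(D^k(f_\delta))$ of a stable perturbation carry
$(-1)^{d_k}$-symmetric intersection forms, whatever the corank. Item (4) may be
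compared with the work of Hepler \cite{He}, who describes the piece of weight $n-1$ for
general parametrized spaces and all the pieces for surfaces.

For $n\geq p$ the image is replaced by the discriminant $\Delta(f)$. As a local
equation $h$ of $\Delta(f)$ we take the restriction of a reduced equation of the
discriminant of a stable unfolding. It is reduced wherever $f$ is stable.

\begin{thm}\label{thmB}
Let $n\geq p$.
\begin{enumerate}
\item If $(n,p)$ is nice, then for every stable multigerm $(\C^n,S)\to(\C^p,0)$ the
double cover $\{w^2=h\}\subset(\C^p\times\C,0)$ is a rational homology manifold.
\item If $(n,p)$ is not nice, then there is a $\mathcal K$-finite germ
$(\C^n,0)\to(\C^p,0)$ such that the double cover fails to be a rational homology
manifold for every perturbation. The germ can be chosen stable if $(n-1,p-1)$ is not
nice either.
\end{enumerate}
\end{thm}

The singular locus of an image in $\C^{n+1}$, or of a discriminant, usually has
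codimension one in it. The theorem of Kato and Matsumoto \cite{KaMa} then says only
that the Milnor fibre of its equation is connected. In \cite{LPZ} the Milnor fibre is
therefore replaced by a perturbation, and the singular locus by the instability locus
$\Inst(f)$. Duality shows that $\Inst(f)$ also controls the link, and part of the
cohomology of the Milnor fibre itself.

\begin{thm}\label{thmC}
Let $(n,p)$ be nice, let $f\colon(\C^n,0)\to(\C^p,0)$ be $\mathcal K$-finite and
unstable, and let $d=\dim\Inst(f)$.
\begin{enumerate}
\item If $n<p$, then the link $K$ of the image satisfies
\[
 \tilde H^q(K)\cong\tilde H^q(S^{2n-1})\quad\text{for } q>\max\{d_2+d+1,\,2d\}.
\]
\item If $p=n+1$, then $\tilde H^q(K)=0$ for $q\notin[n-1,n+d]\cup\{2n-1\}$. For the
Milnor fibre $M$ of a reduced equation of the image, $1$ is not an eigenvalue of the
monodromy on $H^q(M)$ when $0<q<n-d$.
\item If $n\geq p$ and $M$ is the Milnor fibre of $h$, then $-1$ is not an eigenvalue
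of the monodromy on $H^q(M)$ when $q<p-1-d$.
\end{enumerate}
\end{thm}

Thus, for a finitely determined germ $(\C^n,0)\to(\C^{n+1},0)$ with $n\leq14$, the
rational cohomology of the link of the image lies in the same degrees as that of the
link of an isolated hypersurface singularity.

\subsection{Remarks on the hypotheses}

\begin{rem}
Example \ref{exCrossCap} shows that Theorem \ref{thmA}\,(1) is false with integer
coefficients, and that stability cannot be weakened to finite determinacy.
\end{rem}

\begin{rem}
The nice dimensions enter the proofs only through Mather's classification, on which we
check \eqref{eqKey} by hand. The inequality also holds for some infinite series of
$\mathcal K$-simple algebras. We do not know whether the conclusion of Theorem
\ref{thmA}\,(1) holds for a stable map exactly when all its germs are
$\mathcal K$-simple.
\end{rem}

\section{Preliminaries}

We write $\iota_y$ for the inclusion of a point $y$, and call $\iota_y^!\mathscr G$ the
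\emph{costalk} of a complex $\mathscr G$ at $y$. It is dual to the stalk of the Verdier
dual of $\mathscr G$.

\subsection{Stability and the nice dimensions}
Put $c=p-n$. The pair $(n,p)$ is nice when $n<n_0(c)$, where
\[
\begin{array}{c|ccccc}
 c & \leq-3 & -2 & -1 & 0,1,2,3 & \geq4\\ \hline
 n_0(c) & 7-c & 8 & 9 & 6c+9 & 6c+8
\end{array}
\]
We name a local algebra by its ideal. The \emph{length} of an algebra is its dimension
over $\C$. For $a,b\geq2$ we write
\[
  A_m=(x^{m+1}),\qquad I_{a,b}=(xy,x^a+y^b),\qquad \III_{a,b}=(xy,x^a,y^b).
\]

\begin{thm}[Mather \cite{Ma}]\label{thmMather}
Let $F$ be a stable map of relative dimension $c$. Outside a subset of codimension at
least $n_0(c)$ in the source, the germs of the fibres of $F$ belong to the following
list.
\begin{enumerate}
\item For $c\geq0$: the local algebras of length at most $6$; the algebras
$A_6,A_7,A_8$; the $I_{a,b}$ with $a+b\in\{7,8\}$; the $\III_{a,b}$ with $a+b=8$; and
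\[
  (x^2+y^3,xy^2),\qquad (xy,xz,yz,x^2+y^2+z^3).
\]
\item For $c<0$: smooth germs, simple hypersurface singularities and, if $c=-1$, the
space curves $S_5,S_6,S_7,T_7,U_7$, in the notation of Giusti \cite{Gi}.
\end{enumerate}
In particular, in the nice dimensions no other germs occur.
\end{thm}

See also \cite[Section 3.1]{Ri} and \cite[Section 2.5]{KR} for the complex form of the
list in (1), which has $55$ members. We call a finite algebra \emph{admissible} if all
its local factors are in this list. Quotients of admissible algebras are admissible,
because every proper quotient of $I_{a,b}$ is a quotient of $\III_{a,b}$. By
\cite{Po}, a local algebra of length at most $6$ with $\fm^3\neq0$ is of type $A_m$,
$I_{a,b}$ or $\III_{a,b}$, or is one of
\begin{equation}\label{eqSporadic}
 (x^2,y^3),\quad (x^2+\epsilon y^3,xy^2,y^4),\quad
 (xy,xz,yz,x^2+\epsilon z^3,y^2+\epsilon'z^3,z^4),
\end{equation}
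with $\epsilon,\epsilon'\in\{0,1\}$.

The germs in the second parts of Theorems \ref{thmA} and \ref{thmB} will be obtained as
pull-backs of stable germs, as in \cite{Da}.

\begin{lem}\label{lemPullBack}
Let $F$ be a stable monogerm with target $(\C^P,0)$. Let $\Gamma$ be a curve through
$0$ which is a stratum of a Whitney stratification of the target and is the isomorphic
image of a curve in the source. For every $p\geq P-1$ there is a $\mathcal K$-finite
germ $f$ with target $(\C^p,0)$ and the same relative dimension as $F$, stable if
$p\geq P$, with the following property. Every perturbation $f_\delta$ is the pull-back
of $F$ by a map $g_\delta$ which meets $\Gamma$ transversally at some point $y$.

If $\mathscr G$ is constructible for the stratification, then
$\iota_y^!g_\delta^*\mathscr G$ is a shift of $\iota_0^!\mathscr G$.
\end{lem}

\begin{proof}
Choose $g\colon(\C^p,0)\to(\C^P,0)$ transverse to $\Gamma$, and submersive if $p\geq P$.
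Since $T_0\Gamma$ lies in the image of $dF$, the map $g$ is transverse to $F$. Let $f$
be the pull-back of $F$ by $g$.

The graph of $g$ exhibits $F\times\mathrm{id}_{\C^p}$ as an unfolding of $f$. Its sum
with a given unfolding $(f_t,t)$ is an unfolding of $F\times\mathrm{id}_{\C^p}$, which is
trivial by stability. So $f_t$ is the pull-back of $F$ by a deformation $g_t$ of $g$,
and the transverse intersection with $\Gamma$ persists. Near $y$ the map $g_\delta$ is
transverse to all strata. Hence $g_\delta^*\mathscr G$ is there a shift of
$g_\delta^!\mathscr G$. Finally, the costalks of $\mathscr G$ are constant along
$\Gamma$.
\end{proof}

\subsection{Alternating sheaves}
The stalk of $\sA^k(f)$ at $y$ is the space of alternating functions on $f^{-1}(y)^k$.
So these sheaves commute with pull-back, and they do not depend on which of the usual
definitions of $D^k(f)$ is adopted; see \cite[Section 5]{LPZ}. Put
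$\sN(f)=f_*\C_X/\C_Y$. By \cite[Proposition 2.1]{GM} there is an exact sequence
\begin{equation}\label{eqResolution}
  0\to\sN(f)\to\sA^2(f)\to\sA^3(f)\to\cdots.
\end{equation}

\begin{lem}\label{lemLink}
Let $f\colon(\C^n,0)\to(\C^p,0)$ be finite, with $n<p$, and let $K$ be the link of its
image. There is an exact sequence
\[
 \cdots\to H^q(\iota_0^!\sN(f))\to\tilde H^q(K)\to\tilde H^q(S^{2n-1})
 \to H^{q+1}(\iota_0^!\sN(f))\to\cdots,
\]
and $K$ is a rational homology sphere if and only if $\iota_0^!\sN(f)=0$.
\end{lem}

\begin{proof}
Apply $\iota_0^!$ to $0\to\C_Y\to f_*\C_X\to\sN(f)\to0$. In degree $2n-1$ the middle map
is multiplication by the degree of $f$ onto its image, hence an isomorphism.
\end{proof}

\section{The square root of a discriminant}

\begin{definition}
A \emph{free pair} $(S,h)$ consists of a normal complex space $S$ of pure dimension $N$
and a holomorphic function $h$ on $S$ with the following properties. The divisor
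$D=\{h=0\}$ is reduced, the complement $S\setminus D$ is smooth, and the sheaf $\cT$ of
derivations $\xi$ of $\cO_S$ with $\xi h\in(h)$ is locally free.
\end{definition}

Let $j\colon S\setminus D\to S$ be the inclusion, and let $L$ be the local system
generated by $\sqrt h$. We say that $L$ is \emph{clean} if the stalks of $Rj_*L$ vanish
on $D$, that is, if $j_!L=Rj_*L$.

Put $\Omega^q=\Lambda^q\cT^\vee$. Away from a set of codimension two, $S$ and $D$ are
smooth and $\Omega^q$ is the usual sheaf of logarithmic forms. By normality,
$\Omega^\bullet$ is closed under $d$, it contains $dh/h$, and the canonical sheaf is
$\omega_S=h\,\Omega^N$. Consider the complex
\[
  \cC^\bullet=\sqrt h\;\Omega^\bullet
  \cong\Bigl(\Omega^\bullet,\ d+\tfrac12\tfrac{dh}{h}\wedge\Bigr).
\]
It resolves $L$ on $S\setminus D$, and the wedge product gives perfect pairings
\begin{equation}\label{eqPairing}
  \cC^q\times\cC^{N-q}\to\omega_S.
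\end{equation}
Let $\theta$ be a local generator of $\cC^N$. We call the pair \emph{klt} at a point if
$|\theta|^2$ is integrable near it. Since $\sqrt h\,\theta$ generates $\omega_S$, this
means that $(S,\frac12D)$ is Kawamata log terminal there. Locally, none of these notions
changes if $h$ is multiplied by a unit.

\begin{definition}
A \emph{grading} at $o\in D$ is an embedding $(S,o)\subset(\C^m,0)$ together with
integers $w_i\geq0$, such that $S$ is invariant under $t\cdot z=(t^{w_i}z_i)$ for
$0<|t|\leq1$ and $h$ is homogeneous, after multiplication by a unit.

Averaging over $|t|=1$ gives a homogeneous basis $\xi_1,\dots,\xi_N$ of $\cT_o$. If its
degrees are $e_1,\dots,e_N$, we put
\[
  \kappa=\tfrac12\deg h-\sum_i\max\{e_i,0\}.
\]
The point $o$ is \emph{positive} if it has a grading with $\kappa>0$.
\end{definition}

Given a grading, we take $\theta=\sqrt h\,\xi_1^*\wedge\dots\wedge\xi_N^*$, so that
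$\deg\theta=\frac12\deg h-\sum e_i\geq\kappa$.

If $o$ is positive and $(S',h')$ is another free pair, then every point $(o,o')$ of
$(S\times S',hh')$ is positive, since we may give $S'$ weight zero. Products of klt pairs
are klt.

\begin{lem}\label{lemPositive}
Let $o$ be a positive point.
\begin{enumerate}
\item The complex of stalks $\cC^\bullet_o$ is exact.
\item If the pair is klt on a punctured neighbourhood of $o$, then it is klt at $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Euler field $E$ lies in $\cT$, so contraction with $E$ preserves $\cC^\bullet$.
By Cartan's formula the Lie derivative along $E$ is homotopic to zero. On the
coefficient of $\sqrt h\bigwedge_{i\in I}\xi_i^*$ it acts as $E+\nu$, where
$\nu=\frac12\deg h-\sum_{i\in I}e_i\geq\kappa>0$. This operator has the inverse
$a\mapsto\int_0^1t^{\nu-1}a(t\cdot z)\,dt$. So the complex is exact.

(2) Put $\|z\|=\max_{w_i>0}|z_i|^{1/w_i}$. For small $\epsilon$ consider the compact set
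\begin{equation}\label{eqShell}
 \Pi=\{z\in S\mid \epsilon/2\leq\|z\|\leq\epsilon,\ |z_i|\leq\epsilon\text{ if }w_i=0\}.
\end{equation}
It does not contain $o$, so $\int_\Pi|\theta|^2$ is finite. The sets $2^{-l}\cdot\Pi$, for
$l\geq0$, cover a neighbourhood of $o$ apart from the fixed locus. The fixed locus lies
in $D$, because $\deg h>0$. The integral over this neighbourhood is therefore at most
$\sum_l4^{-l\kappa}\int_\Pi|\theta|^2<\infty$.
\end{proof}

\begin{prop}\label{propClean}
Let $(S,h)$ be a free pair such that $S$ has rational singularities and every point of
$D$ is positive. Then $L$ is clean.
\end{prop}

\begin{proof}
By Lemma \ref{lemPositive}, the complex $\cC^\bullet$ resolves $j_!L$. Fix $o\in D$, and
let $U$ be the intersection of $S$ with a small ball around $o$. Then $\cT$ has a basis
$\xi_1,\dots,\xi_N$ on $U$, the stalk of $Rj_*L$ at $o$ has cohomology
$H^\bullet(U\setminus D,L)$, and
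\begin{equation}\label{eqAcyclic}
  \mathbb H^\bullet(U,\cC^\bullet)=H^\bullet(U,j_!L)=0.
\end{equation}

Let $\rho\colon\tilde U\to U$ be the functorial resolution \cite{Wl}. Local flows lift to
it, and hence so do the $\xi_i$. The differential of $\cC^\bullet$ is a matrix whose
entries are sums of the $\pm\xi_i$ and of holomorphic functions. So it lifts, and makes
$\tilde\cC^q=\rho^*\cC^q$ into a complex of vector bundles and holomorphic differential
operators. Let $\tilde\cC'^\bullet$ be the transposed complex, with terms
$\omega_{\tilde U}\otimes(\tilde\cC^{N-q})^\vee$.

Since the singularities are rational, $R\rho_*\cO_{\tilde U}=\cO_U$ and
$R\rho_*\omega_{\tilde U}=\omega_U$. Therefore $R\rho_*\tilde\cC^\bullet=\cC^\bullet$, and
$R\rho_*\tilde\cC'^\bullet$ is a complex with terms $\omega_U\otimes(\cC^{N-q})^\vee$.
By \eqref{eqPairing} these terms are the $\cC^q$. On $U\setminus D$, the Leibniz rule
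shows that the transpose of $d$ is $\pm d$. The same then holds on $U$, because the terms
are torsion free. Thus
\[
  R\rho_*\tilde\cC'^\bullet\cong\cC^\bullet\cong j_!L.
\]

Consider the total complex of smooth $(0,\bullet)$-forms on $\tilde U$ with values in
$\tilde\cC^\bullet$. It is a complex of Fr\'echet spaces, and it is exact by
\eqref{eqAcyclic}. By the open mapping and Hahn--Banach theorems its topological dual is
exact. This dual is the total complex of compactly supported $(0,\bullet)$-currents with
values in $\tilde\cC'^\bullet$. Hence
\[
 0=\mathbb H^\bullet_c(\tilde U,\tilde\cC'^\bullet)=H^\bullet_c(U,j_!L)
  =H^\bullet_c(U\setminus D,L).
\]
Since $L$ is self-dual, Poincar\'e duality on $U\setminus D$ gives
$H^\bullet(U\setminus D,L)=0$.
\end{proof}

In the limiting case $\deg\theta=0$ the opposite happens.

\begin{prop}\label{propNotClean}
Let $R=\bigoplus_{i\geq0}R_i$ be a finitely generated normal graded domain over $\C$.
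Let $S=\mathrm{Spec}\,R$, and let $h\in R$ be homogeneous of positive degree. Assume that
the fixed locus $\Gamma=\mathrm{Spec}\,R_0$ is a curve. Assume that, near some point of
$\Gamma$, the pair $(S,h)$ is free, is klt outside $\Gamma$, and has $\deg\theta=0$. Then
the stalk of $Rj_*L$ is nonzero at all but finitely many points of $\Gamma$.
\end{prop}

\begin{proof}
Let $\lambda$ be a coordinate on $\Gamma$ near the given point. Let $S_\lambda$ be the
fibre of $S\to\Gamma$, which is a cone with positive weights. For general $\lambda$, the
varieties $S_\lambda\setminus D$ and $M_\lambda=S_\lambda\cap\{h=1\}$ are smooth and
nonempty, and $Rj_*L$ commutes with restriction to $S_\lambda$. The stalk at the vertex
then has cohomology $H^\bullet(S_\lambda\setminus D,L)$. By constructibility it suffices
to show that this is nonzero for almost all small $\lambda$.

The form $\theta_\lambda=\theta/d\lambda$ extends by homogeneity to a nowhere vanishing,
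$\C^*$-invariant, $L$-valued holomorphic top form on $S_\lambda\setminus D$. Pull it back
by the finite covering
\[
  \C^*\times M_\lambda\to S_\lambda\setminus D,\qquad(t,z)\mapsto t^2\cdot z,
\]
on which $\sqrt h$ is single-valued. We obtain $\frac{dt}{t}\wedge\theta'$, where $\theta'$
is a nonzero holomorphic top form on $M_\lambda$.

The set $\Pi$ of \eqref{eqShell} does not meet $\Gamma$. By Fubini's theorem,
$\int_{\Pi\cap S_\lambda}|\theta_\lambda|^2$ is finite for almost all $\lambda$. The
preimage of $\Pi$ meets each $\C^*\times\{z\}$ in an annulus whose modulus does not depend
on $z$. So this integral is a positive multiple of $\int_{M_\lambda}|\theta'|^2$.

Being square integrable, $\theta'$ extends holomorphically to a smooth compactification
of $M_\lambda$ with normal crossing boundary. Global logarithmic forms inject into the
cohomology of the open part \cite[II, 3.2.13]{De}, so $\theta'$ is not exact on
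$M_\lambda$. By the K\"unneth formula, $\frac{dt}{t}\wedge\theta'$ is not exact. Hence the
class of $\theta_\lambda$ is nonzero.
\end{proof}

\section{Finite algebras and multiple point spaces}

\subsection{The space of algebras}
Let $\cB_k$ be the scheme of commutative, associative, unital algebra structures on
$\C^k$ \cite{Po2}. It is closed in the vector space $V$ whose coordinates are the
structure constants and the components of the unit. The group $G=\mathrm{GL}_k$ acts on
it. Its orbits are the isomorphism classes, and the stabilizer of an algebra $Q$ has Lie
algebra $\Der Q\subset\fg=\mathrm{Lie}\,G$.

Let $h$ be the determinant of the trace form. The open set $\{h\neq0\}$ is the orbit
$G/S_k$ of the algebra $\C^k$, and $L$ is the local system of the sign character on it.
Let $B_k$ be the normalization of the closure of this orbit.

For a graded algebra $Q=\bigoplus_{j\geq0}Q_j$, let $T^1_Q$ be the graded space of first
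order deformations, and put
\[
  \sigma(Q)=\sum_{j>0}j\dim Q_j,\qquad\gamma(Q)=\sum_{j>0}j\dim(\Der Q)_j.
\]

\begin{lem}\label{lemSlice}
Let $W\subset B_k$ be an invariant open set in which the algebras other than $\C^k$ and
$A_1\times\C^{k-2}$ form a subset of codimension at least two.
\begin{enumerate}
\item The pair $(W,h)$ is free, with $\cT=\fg\otimes\cO_W$.
\item Let $y\in W$ lie over a graded algebra $Q$ with $(T^1_Q)_{>0}=0$. Then $(W,y)$ is
the product of a manifold and a slice $(S,o)$ transverse to the orbit, where $S$ is an
affine variety with non-negatively graded coordinate ring and $o$ is a fixed point. On
$S$ one has $\deg h=2\sigma(Q)$, and the $e_i$ are the degrees of a homogeneous basis of
$\Der Q$. In particular $\kappa=\sigma(Q)-\gamma(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A slice at $A_1\times\C^{k-2}$ is the family $x^2=v$. On it $h$ is a unit times $v$,
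and the derivation $x\partial_x$ acts as a nonzero multiple of $v\partial_v$. So $D$ is
reduced, and $\fg\otimes\cO_W\to\cT$ is an isomorphism in codimension one. Both sheaves
are reflexive, so it is an isomorphism.

(2) By translating, we may assume that $y$ lies over the point $b\in\cB_k$ given by a
homogeneous basis of $Q$, of degrees $a_1,\dots,a_k$. The grading gives a one-parameter
subgroup of $G$ fixing $b$, for which the structure constant $c_{il}^m$ has weight
$a_i+a_l-a_m$. Then $h$ has degree $2\sum a_i=2\sigma(Q)$. An endomorphism of $Q$ of degree
$j$ defines a vector field of degree $j$. A deformation of degree $j$ is dual to a
coordinate of weight $-j$.

Choose graded complements $\fq$ of $\Der Q$ in $\fg$ and $V'$ of $\fg\cdot b$ in $V$. The
map $(\xi,v)\mapsto\exp(\xi)(b+v)$ is an equivariant local isomorphism
$\fq\times V'\to V$. It identifies $\cB_k$ near $b$ with $\fq\times\Sigma$, where
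\[
  \Sigma=\cB_k\cap(b+V').
\]
Since $h$ is a semi-invariant, it corresponds to a unit times $h|_\Sigma$.

The tangent space of $\Sigma$ at $b$ is $T^1_Q$. By hypothesis, the completed local ring of
$\Sigma$ has no nonzero elements of negative weight. So the coordinates of negative weight
on $V'$ vanish on the germ $(\Sigma,b)$. This germ is therefore that of a non-negatively
graded affine scheme. Take the closure of $\{h\neq0\}$ in this scheme and normalize it.
The result is again non-negatively graded, and $S$ is its component through the point $o$
corresponding to $y$.

Finally, the fibre of $\cT$ at $y$ is $\fg$ by (1). It is also the direct sum of $\fq$ and
the fibre of $\cT_S$ at $o$. Comparing degrees gives the $e_i$.
\end{proof}

\begin{lem}\label{lemWeights}
Every admissible local algebra $Q\neq\C$ has a grading with $(T^1_Q)_{>0}=0$ and
$\gamma(Q)<\sigma(Q)$.
\end{lem}

\begin{proof}
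Write $Q=\C[x_1,\dots,x_r]/(g_1,\dots,g_l)$ with homogeneous $g_i$, and consider the
Jacobian map
\[
  J\colon\bigoplus_iQ\,\partial_{x_i}\to\bigoplus_iQ(\deg g_i).
\]
Its kernel is $\Der Q$, and its cokernel contains $T^1_Q$. In each case we show that $J$ is
onto in positive degrees. Then $(T^1_Q)_{>0}=0$ and
\begin{equation}\label{eqGamma}
 \gamma(Q)=\sum_i\beta(\deg x_i)-\sum_i\beta(\deg g_i),\qquad
 \beta(w)=\sum_{j>w}(j-w)\dim Q_j.
\end{equation}
A generator $g_i$ whose degree is at least the top degree of $Q$ contributes nothing to
the target of $J$ in positive degrees. We allow rational weights, since denominators can
be cleared.

\smallskip
\emph{Case $\fm^3=0$.} Use the standard grading, with Hilbert function $(1,r,s)$. The
target of $J$ is zero in positive degrees. We get $\gamma=rs$ and $\sigma=r+2s$. Here
$r+s\leq5$, so $\gamma<\sigma$.

\smallskip
\emph{Case $A_m$.} With $\deg x=1$, the target is again zero in positive degrees, and
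$\sigma-\gamma=m$.

\smallskip
\emph{Cases $I_{a,b}$ and $\III_{a,b}$.} Take $\deg x=1/a$ and $\deg y=1/b$, and put
$s=1/a+1/b\leq1$. Only the generator $xy$ contributes to the target in positive degrees.
Every element of $\fm$ has the form $\xi(xy)$, so $J$ is onto there.

For $I_{a,b}$ we have $\sigma=(a+b)/2$. The solutions of $\xi(xy)=0$ are spanned by
\[
 x^i\partial_x\ (1\leq i\leq a),\qquad y^i\partial_y\ (1\leq i\leq b),\qquad
 y^{b-1}\partial_x+x^{a-1}\partial_y.
\]
For $\III_{a,b}$ we have $\sigma=(a+b)/2-1$, and the solutions are spanned by
\[
 x^i\partial_x\ (1\leq i<a),\qquad y^i\partial_y\ (1\leq i<b),\qquad
 y^{b-1}\partial_x,\qquad x^{a-1}\partial_y.
\]
In both cases the degrees are non-negative and add up to $\sigma-s$. Hence
$\gamma\leq\sigma-s$.

\smallskip
\emph{The remaining cases.} These are the algebras \eqref{eqSporadic} and the last two
algebras of Theorem \ref{thmMather}\,(1). Give weight $2$ to the last variable and weight
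$3$ to the others.
\[
\begin{array}{l|l|l|c|c}
 Q & \text{degrees of a basis} & \text{fields} & \gamma & \sigma\\ \hline
 (x^2,y^3) & 0,2,3,4,5,7 & y^2\partial_x,\ x\partial_y & 16 & 21\\
 (x^2+\epsilon y^3,xy^2,y^4) & 0,2,3,4,5,6 & \text{none} & 16 & 20\\
 (x^2+y^3,xy^2) & 0,2,3,4,5,6,8 & y^2\partial_x,\ y^2\partial_y & 24 & 28\\
 (xy,xz,yz,x^2+\epsilon z^3,y^2+\epsilon'z^3,z^4) & 0,2,3,3,4,6 &
     z^2\partial_x,\ z^2\partial_y & 14 & 18\\
 (xy,xz,yz,x^2+y^2+z^3) & 0,2,3,3,4,6,6 &
     z^2\partial_x,\ z^2\partial_y,\ x\partial_z,\ y\partial_z & 22 & 24
\end{array}
\]
In each row, $J$ maps the fields of the third column to a basis of the positive part of
its target. The value of $\gamma$ is then given by \eqref{eqGamma}.
\end{proof}

Let $\cB_k^\circ\subset\cB_k$ be the interior of the set of admissible algebras. This set
is a finite union of orbits, so its interior is the same in the Zariski and Euclidean
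topologies. Let $B_k^\circ$ be the preimage of $\cB_k^\circ$ in $B_k$.

\begin{prop}\label{propAdmissible}
The pair $(B_k^\circ,h)$ is free and klt, and all points of its divisor are positive. The
local system $L$ is clean on $\cB_k^\circ$.
\end{prop}

\begin{proof}
There are finitely many orbits in $B_k^\circ$, and an orbit over $Q$ has codimension
$\dim\Der Q$. This is at least two unless $Q$ is $\C^k$ or $A_1\times\C^{k-2}$. Indeed,
$\dim\Der A_m=m$, and a local algebra of embedding dimension $r$ has at least $r$
independent derivations with values in its socle. So Lemma \ref{lemSlice} applies.

Let $Q$ be non-reduced. Grade one non-reduced factor as in Lemma \ref{lemWeights}, and put
the other factors in degree zero. Since $T^1$ and $\Der$ are additive over the factors,
Lemma \ref{lemSlice} shows that the points over $Q$ are positive, both in $B_k^\circ$ and
in their slices.

The other points of a small slice lie on orbits of smaller codimension. By induction on
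the codimension and Lemma \ref{lemPositive}\,(2), the pair is klt. Hence $B_k^\circ$ has
rational singularities \cite[Theorem 5.22]{KM}. By Proposition \ref{propClean}, $L$ is
clean on $B_k^\circ$. Pushing forward by the finite map $B_k^\circ\to\cB_k^\circ$ finishes
the proof.
\end{proof}

\subsection{Subschemes of the fibres}
For a finite map $f\colon X\to Z$, let $\Hilb^k(f)$ be the relative Douady space. Its
points are the pairs $(y,\zeta)$, where $\zeta$ is a subscheme of length $k$ of the fibre
over $y$. It is closed in the Grassmannian of rank $k$ quotients of $f_*\cO_X$, so it is
proper over $Z$. It contains $C^k(f)$ as the open set where $\zeta$ is reduced.

The algebras $\cO_\zeta$ form a vector bundle on $\Hilb^k(f)$. The frame bundle $\tilde H$
of this vector bundle has a classifying map $\psi\colon\tilde H\to\cB_k$.

\begin{lem}\label{lemSmooth}
If $f$ is stable, then $\psi$ is a smooth morphism, and $C^k(f)$ is empty or a manifold of
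dimension $d_k$.
\end{lem}

\begin{proof}
We check the infinitesimal lifting criterion. Let $R'\to R$ be a surjection of Artinian
local $\C$-algebras with one-dimensional kernel. An $R$-point of $\tilde H$ over
$(y,\zeta)$ consists of an $R$-algebra $A$ with a basis, and maps
$\alpha\colon\mathrm{Spec}\,A\to X$ and $\eta\colon\mathrm{Spec}\,R\to Z$ with
$f\circ\alpha=\eta$. Let $A'$ be a lifting of the based algebra $A$ to $R'$.

Since $X$ and $Z$ are smooth, $\alpha$ and $\eta$ have liftings $\alpha'$ and $\eta'$. The
difference $f\circ\alpha'-\eta'$ is an element of $\cO_\zeta\otimes T_yZ$. Changing the
liftings changes it by an arbitrary element of
\[
  df(\cO_\zeta\otimes_{\cO_X} \Theta_X)+T_yZ,
\]
where $\Theta_X$ is the tangent sheaf. Stability says that every vector field along $f$ at
$f^{-1}(y)$ has the form $df(\xi)+\chi\circ f$. Restricting to $\zeta$ shows that the
displayed subspace is all of $\cO_\zeta\otimes T_yZ$. So we can arrange that
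$f\circ\alpha'=\eta'$. By Nakayama's lemma $\alpha'$ is a family of embeddings. This proves
that $\psi$ is smooth.

For reduced $\zeta$, the same surjectivity says that $f^{\times k}$ is transverse to the
diagonal of $Z^k$. This gives the last assertion.
\end{proof}

\subsection{The two boundary families}
Let $(r,s)$ be $(3,3)$ or $(4,2)$, and let $\cF\subset\cB_7$ be the set of local algebras
with Hilbert function $(1,r,s)$. They correspond to nets of conics and to pencils of
quadric surfaces, respectively. A general net or pencil has a finite projective stabilizer
and depends on one modulus. So a general $Q\in\cF$ has a space of derivations of dimension
one in degree zero and of dimension $rs$ in degree one. Every algebra of length $7$ is
smoothable \cite{CEVV}. Hence $\cB_7$ is irreducible, and $\cF$ has codimension $rs$ in it.

The ideal of a general $Q$ is generated by three quadrics and a cubic in the first case,
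and by eight quadrics in the second. We use the first family for $1\leq c\leq3$ and the
second for $c\geq4$. Then $Q$ is defined by $r+c$ equations, so it is the local algebra of
a stable germ of relative dimension $c$. The minimal such germ has source dimension
$6c+\dim\Der Q$. Since $n_0(c)=6c+rs$, it has the form
\begin{equation}\label{eqF}
  F\colon(\C^{n_0(c)+1},0)\to(\C^{n_0(c)+c+1},0).
\end{equation}

\begin{prop}\label{propBoundary}
The stalk of $Rj_*L$ at a general point of $\cF$ is nonzero.
\end{prop}

\begin{proof}
The fibres of the germ \eqref{eqF} have length at most $7$, so $\Hilb^7(F)$ injects into
the target. By Lemma \ref{lemSmooth} and the irreducibility of $\cB_7$, it has pure
dimension $d_7=rs+1$. By Theorem \ref{thmMather}, its non-admissible points form a set of
dimension at most one. Using Lemma \ref{lemSmooth} again, we see that the non-admissible
algebras have codimension at least $rs$ in $\cB_7$ near $Q$. So, near a general point
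$b\in\cF$, the set $\cF$ is smooth and all algebras outside it are admissible.

Lemma \ref{lemSlice} therefore applies at $b$, with the standard grading. The slice
$\Sigma$ meets $\cF$ in a smooth curve. The fixed locus of $\Sigma$ represents all nearby
graded algebra structures. It is thus contained in $\cF$ and has positive dimension, so it
equals this curve near $b$. Since $b$ is general, its preimage in $S$, which is the fixed
locus $\Gamma$, is again a curve.

By Proposition \ref{propAdmissible}, the pair $(S,h)$ is klt outside $\Gamma$ near $o$.
Moreover
\[
  \deg\theta=\sigma(Q)-\gamma(Q)=r+2s-rs=0.
\]
Now apply Proposition \ref{propNotClean} and push forward from $B_7$ to $\cB_7$.
\end{proof}

\section{Proof of Theorem \ref{thmA} and Corollary \ref{corHodge}}

Factor $u$ as
\[
  C^k(f)\xrightarrow{\ j\ }\Hilb^k(f)\xrightarrow{\ \pi\ }Z,
\]
where $j$ is open and $\pi$ is proper. Let $f$ be stable. By Lemma \ref{lemSmooth} and
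smooth base change, the stalk of $Rj_*L$ at $(y,\zeta)$ is the stalk of the corresponding
complex on $\cB_k$ at the algebra $\cO_\zeta$. Since $C^k(f)$ is a manifold, the Verdier
dual of $\sA^k(f)[d_k]=u_!L[d_k]$ is $Ru_*L[d_k]$.

\begin{proof}[Proof of Theorem \ref{thmA}\,(1)]
By Theorem \ref{thmMather}, the fibres of $f$ have admissible algebras. So all the
quotients $\cO_\zeta$ are admissible. The map $\psi$ is open, so its image lies in
$\cB_k^\circ$. By Proposition \ref{propAdmissible} we have $j_!L=Rj_*L$ on $\Hilb^k(f)$.
Applying $R\pi_*$ gives $u_!L=Ru_*L$, and hence self-duality.

Now factor $u$ through the space $D^k(f)/S_k$, which is finite over $Z$. A finite
pushforward reflects isomorphisms, so $L$ is also clean on $D^k(f)/S_k$. The extension by
zero of $L[d_k]$ to this space is therefore its intermediate extension. Its finite
pushforward $\sA^k(f)[d_k]$ is again an intersection complex.

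For a stable monogerm and $k\geq2$, the stalk of $\sA^k(f)$ at the origin is zero. By
self-duality, so is the costalk. Then \eqref{eqResolution} gives $\iota_0^!\sN(f)=0$, and
Lemma \ref{lemLink} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}\,(2)]
Take the germ $F$ of \eqref{eqF} for $c=p-n$. By Lemma \ref{lemSmooth}, the points whose
fibre lies in $\cF$ form a curve $\Gamma$. Move the origin to a general point of $\Gamma$.
Then $\Gamma$ satisfies the hypotheses of Lemma \ref{lemPullBack}, for a stratification
adapted to all the $\sA^k(F)$.

For $2\leq k\leq6$, all algebras of length $k$ are admissible. The argument for (1) then
gives $\iota_0^!\sA^k(F)=0$. For $k\geq8$ we have $\sA^k(F)=0$. For $k=7$, the fibre
$\pi^{-1}(0)$ is a single point, with algebra $Q$. By Proposition \ref{propBoundary} the
stalk of $Ru_*L$ at $0$ is nonzero, so $\iota_0^!\sA^7(F)\neq0$. By \eqref{eqResolution},
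\[
  \iota_0^!\sN(F)\cong\iota_0^!\sA^7(F)[-5]\neq0.
\]

Since $n\geq n_0(c)$, Lemma \ref{lemPullBack} gives a germ $f\colon(\C^n,0)\to(\C^p,0)$,
which is stable if $n>n_0(c)$. For any perturbation $f_\delta$, the point $y$ of that lemma
has a single preimage, and the costalks of $\sN(f_\delta)$ and $\sA^7(f_\delta)$ at $y$ are
nonzero. By Lemma \ref{lemLink}, the link at $y$ is not a rational homology sphere. The
stalk of $\sA^7(f_\delta)$ at $y$ is zero, so no shift of this sheaf is self-dual.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHodge}]
(1) This is Verdier duality for $\sA^k(f)[d_k]$.

(2) For $m=1$, use Theorem \ref{thmA} and Alexander duality. For a stable multigerm the
target splits as a product, in such a way that the $i$-th branch is the product of a
stable monogerm to the $i$-th factor and the identity of the other factors \cite{MNB}.
These monogerms again lie in the nice dimensions. The complement of $Y$ is the product of
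the complements of their images.

(3) Let $D^\circ\subset D^k(f)$ be the smooth variety of tuples of distinct points. By
Theorem \ref{thmA}, the morphisms of mixed Hodge structures
\[
  H^q_{c,\Alt}(D^\circ)\to H^q_{\Alt}(D^k(f))\to H^q_{\Alt}(D^\circ)
\]
are isomorphisms. The first group has weights at most $q$ and the last has weights at
least $q$, which proves purity. The hard Lefschetz theorem is that of \cite{BBD} for the
intersection cohomology of $D^k(f)/S_k$ with coefficients in $L$.

The projector $\Alt$ is a chain map on the \v Cech complex of $X\to Y$. So \eqref{eqICSS} is
a direct summand of the spectral sequence of cohomological descent, which is a spectral
sequence of mixed Hodge structures \cite[III]{De}. By purity, the differentials vanish from
the second page on, and the row $q$ gives the part of weight $q$.

(4) The truncations of the resolution $\sA^\bullet(f)$ of $\C_Y$ filter the perverse sheaf
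$\C_Y[n]$ with quotients $\sA^k(f)[d_k]$. These are intersection complexes of local systems
with finite monodromy. So they are semisimple, and each simple summand has support of
dimension $d_k$. At a general point of such a support, $Y$ is a normal crossing of $k$
sheets, and there the constituent in question has weight $d_k$. The claim follows because
the graded pieces of the weight filtration are semisimple \cite{Sa}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

The pushforward of the constant sheaf of the double cover is $\C\oplus j_!L$, and the
costalks of $j_!L$ are dual to the stalks of $Rj_*L$. So the double cover is a rational
homology manifold if and only if $L$ is clean.

The discriminant of the miniversal deformation $F$ of an isolated complete intersection
singularity $X_0$ is a free divisor. Its logarithmic vector fields are the vector fields
that lift to the source \cite[6.13 and 6.14]{Lo}. The pair $(\C^p,h)$ of a stable multigerm
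is the product of such pairs and a manifold.

Let $X_0$ be quasi-homogeneous, and let $w_1,\dots,w_P$ be the weights of the miniversal
base. Then $\theta$ is the standard volume form divided by $\sqrt h$, so
\begin{equation}\label{eqTheta}
  \deg\theta=\sum w_i-\tfrac12\deg h.
\end{equation}
Suppose that $X_0$ has dimension $m$, variables of weights $a_i$ and equations of degrees
$b_l$. The critical locus maps birationally onto the discriminant. So the equivariant
Thom--Porteous formula gives
\begin{equation}\label{eqDegH}
 \deg h=\frac{\prod b_l}{\prod a_i}\cdot
 \Bigl(\text{coefficient of $t^{m+1}$ in }\frac{\prod(1-a_it)}{\prod(1-b_lt)}\Bigr).
\end{equation}

\begin{lem}\label{lemICIS}
For every singular complete intersection in the list of Theorem \ref{thmMather}, the origin
of the miniversal base is positive, and the pair is klt.
\end{lem}

\begin{proof}
For $m=0$, the miniversal base is the slice $\Sigma$ of Lemma \ref{lemSlice}, and
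Proposition \ref{propAdmissible} and its proof apply.

For a simple hypersurface singularity of degree $b$, we have $\deg h=\mu b$, and the $e_i$
are the degrees of a basis of the Milnor algebra. Their sum is $\mu b'/2$, where $b'$ is
the degree of the Hessian. Simplicity gives $b'<b$, so $\kappa=\mu(b-b')/2>0$.

For the five space curves we first show that all $e_i\geq0$. Let $\mathcal M$ be the
cokernel of $dF$. It is the quotient of the tangent sheaf of the base by $\cT$. By
miniversality $\cT\otimes\C=\mathrm{Tor}_1(\mathcal M,\C)$, where tensor products are taken
over the local ring of the base. Since $F$ is flat, this is a quotient of the kernel of
$dF|_{X_0}$, which is $\Der\cO_{X_0}$. A derivation of negative degree would integrate to an
algebraic action of the additive group on the affine curve $X_0$, fixing the singular
point. Orbits of such an action are closed, and every branch contains the fixed point, so
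the action is trivial. Hence $e_i\geq0$ and $\kappa=\deg\theta$.

The curves $S_5,S_6,S_7,T_7$ are given by $(yz,\ x^2+y^a+z^b)$, with $(a,b)=(2,2)$, $(2,3)$,
$(2,4)$, $(3,3)$. Take the weights $(1/2,1/a,1/b)$, and put $s=1/a+1/b$, so that $s>1/2$. In
the miniversal deformation, the first equation is deformed by $1$ and $x$. The second is
deformed by $1$, the $y^i$ with $0<i<a$ and the $z^i$ with $0<i<b$. With \eqref{eqDegH} we
find
\[
 \sum w_i=\frac{a+b}2+2s-\frac12,\qquad\deg h=a+b+2s,\qquad\kappa=s-\frac12>0.
\]
The curve $U_7$ is given by $(x^2+yz,\ xy+z^3)$, with weights $(4,5,3)$. Its base has weights
$2,3,4,5,6,8,9$, and \eqref{eqDegH} gives $\deg h=72$. So $\kappa=37-36=1$.

The other fibres of these deformations have only singularities from the list, with smaller
miniversal bases. So the klt property follows by induction from Lemma
\ref{lemPositive}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
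(1) By Theorem \ref{thmMather} and Lemma \ref{lemICIS}, every point of the discriminant is
positive. Apply Proposition \ref{propClean}.

(2) Let $F$ be the miniversal deformation of a general singularity of the type below.
Exponents denote multiplicities, and the last column is computed by \eqref{eqDegH}.
\[
\begin{array}{c|l|c|l|c}
 n-p & X_0 & P & \text{weights of the base} & \deg h\\ \hline
 0 & \text{three quadrics in }\C^3 & 10 & 0,1^6,2^3 & 24\\
 1 & \text{a quartic in }\C^2 & 9 & 0,1^2,2^3,3^2,4 & 36\\
 2 & \text{two quadrics in }\C^4 & 7 & 0,1^4,2^2 & 16\\
 \geq3 & \text{a cubic in $\C^3$, plus squares} & 8 & 0,1^3,2^3,3 & 24
\end{array}
\]
In each row \eqref{eqTheta} gives $\deg\theta=0$, and the fixed locus is a curve $\Gamma$.
The source of $F$ has dimension $n_0(c)+1$. By Theorem \ref{thmMather}, the fibres with a
singularity outside the list lie over a set of dimension one. Near a general point of
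$\Gamma$ this set is $\Gamma$, so by Lemma \ref{lemICIS} the pair is klt outside $\Gamma$
there.

By Proposition \ref{propNotClean}, the costalk of $j_!L$ at a general point of $\Gamma$ is
nonzero. Move the origin to such a point. The pair $(n,p)$ fails to be nice exactly when
$p\geq P-1$. So Lemma \ref{lemPullBack}, applied to $\mathscr G=j_!L$, gives the required
germ.
\end{proof}

\section{Links and monodromy of unstable germs}

As in \cite{LPZ}, we use the following fact \cite[Remark 5.1.19]{Di}. If a complex lies in
${}^pD^{\geq0}$ and is supported in dimension at most $d$, then its stalk cohomology
vanishes in degrees below $-d$.

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Let $v$ be the inclusion of $\Inst(f)$, and $w$ that of its complement. Fix $k\geq2$ and
put $\mathscr P=\sA^k(f)[d_k]$.

Let $F$ be a stable unfolding of $f$ with $l$ parameters. By Lemma \ref{lemSmooth}, its
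multiple point spaces have the expected dimension. So $\sA^k(F)[d_k+l]$ is perverse, by
\cite[Theorem 2.9]{Ho}. Restriction to a hypersurface, followed by the shift $[-1]$,
preserves ${}^pD^{\geq0}$. Hence $\mathscr P$ lies in ${}^pD^{\geq0}$, and so does
$v^!\mathscr P$.

The stalk of $\mathscr P$ at the origin is zero. The triangle
$v_*v^!\mathscr P\to\mathscr P\to Rw_*w^*\mathscr P$ therefore gives
\[
  \mathcal H^i(Rw_*w^*\mathscr P)_0=0\quad\text{for }i<-d-1.
\]
By Theorem \ref{thmA}, the complex $w^*\mathscr P$ is self-dual. Dualizing, we obtain
\[
  H^q(\iota_0^!w_!w^*\sA^k(f))=0\quad\text{for }q>d_k+d+1.
\]
In \eqref{eqResolution} the sheaf $\sA^k(f)$ has degree $k-2$, and $d_k+k-2\leq d_2$. So the
costalk of $w_!w^*\sN(f)$ vanishes in degrees above $d_2+d+1$. The sheaf $v^*\sN(f)$ lives on
a space of dimension $d$, so its costalk vanishes in degrees above $2d$. Thus
\[
  H^q(\iota_0^!\sN(f))=0\quad\text{for }q>\max\{d_2+d+1,\,2d\},
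\]
and Lemma \ref{lemLink} gives the claim.

(2) Here $d_2=n-1$ and $d\leq n$, so the bound in (1) is $n+d$. Moreover, $K$ is
$(n-2)$-connected \cite[Theorem 5.2]{Mi}. This proves the first assertion.

Put $U=S^{2n+1}\setminus K$. By (1) and Alexander duality, $U$ has the Betti numbers of a
circle in degrees below $n-d$. Let $T$ be the monodromy. The Wang sequence gives exact
sequences
\[
 0\to\mathrm{coker}\bigl(T-1\mid H^{q-1}(M)\bigr)\to H^q(U)\to
 \ker\bigl(T-1\mid H^q(M)\bigr)\to0.
\]
For $q=1$ the first term is nonzero. So the last term vanishes for $0<q<n-d$.

(3) Consider the generalized eigensheaf for the eigenvalue $-1$ in the nearby cycles
$\psi_h\C[p-1]$. It is perverse. By the Wang sequence with coefficients in $L$, its stalk at
a point of $\Delta(f)$ vanishes exactly when the stalk of $Rj_*L$ does. By Theorem
\ref{thmB}\,(1), it is therefore supported on $\Inst(f)$. So its stalk cohomology at the
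origin vanishes in degrees below $-d$, which is the assertion.
\end{proof}

\end{document}
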